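# A valence-counting sum rule for charmonium production and an NLO determination of the color-octet matrix element without pion or gluon distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the difference between antiparticle- and particle-induced $J/\psi$ cross sections at next-to-leading order (NLO) in non-relativistic QCD (NRQCD). Its integral over $\ln s$ equals an integer, fixed by valence quark numbers, times a calculable combination of long-distance matrix elements (LDMEs). No parton distribution enters this sum rule. Throughout the fixed-target range the difference measures one combination, whose direct $J/\psi$ part is $\langle\mathcal O_8[^3S_1]\rangle-0.63\,\langle\mathcal O_8[^3P_0]\rangle/m_c^2$. Published antiproton and proton data give $(1.3\pm0.4)\times10^{-2}$ GeV$^3$ for it at the scale $2m_c$. Earlier fits, which treat this channel at leading order, gave $(2.6\text{–}11.9)\times10^{-2}$ GeV$^3$ for $\langle\mathcal O_8[^3S_1]\rangle$, depending on the pion distributions. The antiproton data disfavor six of these eight fits by 2.9 to 5.2 standard deviations, including all those with a weak pion gluon. The combination is nearly the one fixed by collider data, and for prompt $J/\psi$ the two values still differ by a factor of about four.

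## 1. Introduction

Pion-induced charmonium production is one of the few processes that probe the gluons in the pion. To use it, one must first know how much of the yield comes from $q\bar q$ annihilation. In NRQCD [1] this part is normalized by the color-octet (CO) LDME $\langle\mathcal O_8^{H}[^3S_1]\rangle$, so the LDME and the pion parton distribution functions (PDFs) are correlated in any fit to pion data.

Beneke and Rothstein [2] took this LDME from collider data and found pion cross sections that were too small. Hsieh *et al.* [3] fitted it to pion and proton total cross sections. They obtained $0.069$–$0.095$ GeV$^3$ for the $J/\psi$, about ten times the collider value, and a preference for pion PDFs with strong gluons. Chang *et al.* [4] then fitted the $x_F$ distributions. They found $0.026$, $0.043$, $0.119$ and $0.085$ GeV$^3$ with the SMRS, GRV, JAM and xFitter pion PDFs, respectively. Both analyses treat the $q\bar q$ channel at leading order (LO).

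The NLO analyses [5,6] did not determine this LDME separately. Reference [5] fixed it at its collider value, and Ref. [6] fitted a common rescaling of collider LDMEs to proton data. Recent studies of the pion's gluon [7] compare model distributions with the $J/\psi$ data. The fixed-target value of the LDME is thus uncertain by a factor of 4.6 from the pion PDFs alone, and its NLO value is unknown.

Here we determine it at NLO from a beam-charge difference, in which all gluon-initiated terms cancel. That such differences isolate annihilation is well known from experiment [8–11] and from parton-model analyses [12,13]. The partonic cross sections are also known [14,15]. Sum rules that count quarks go back to Ref. [16], and energy moments of charm photoproduction were related to gluon moments in Ref. [17].

To our knowledge, the following results are new:

- the PDF-free NLO sum rule, Eq. (10);
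- the energy-independent LDME combination, Eq. (11);
- its determination from antiproton data, Eqs. (15)–(17), and the resulting tests of the pion fits and of LDME universality.

Like Refs. [2–6], we assume that NRQCD factorization holds for cross sections integrated over $p_T$. Section 2 derives the sum rule and the higher moments. Section 3 determines the LDME combination, Sec. 4 discusses the consequences, and Sec. 5 summarizes.

## 2. Charge-odd Charmonium Production and NRQCD

Let $M=2m_c$, $\tau=M^2/s$, $z=M^2/\hat s$ and $a=\alpha_s(\mu_R)/\pi$. For a beam $h$ and a target nucleon $T$, define

$$\Delta(\tau)=\sigma(\bar hT\to J/\psi X)-\sigma(hT\to J/\psi X).$$

Through $\mathcal O(\alpha_s^3)$ the initial states are $GG$, $qG$, $\bar qG$ and same-flavor $q\bar q$. Charge conjugation gives $G^{\bar h}=G^h$, $q^{\bar h}=\bar q^{\,h}$ and $\hat\sigma_{qG}=\hat\sigma_{\bar qG}$. The channels with a gluon therefore cancel in $\Delta$. The $q\bar q$ luminosities combine as

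$$q^hq^T+\bar q^{\,h}\bar q^{\,T}-\bar q^{\,h}q^T-q^h\bar q^{\,T}=q_v^h\,q_v^T,\qquad q_v=q-\bar q .$$

Writing $\hat\sigma_{q\bar q}=\sigma_0\,z\,\omega(z)$, we have

$$\Delta(\tau)=\sigma_0\int_\tau^1dz\,\omega(z)\,\Lambda(\tau/z),\qquad \sigma_0=\frac{16\pi^3\alpha_s^2}{27M^5},\tag{1}$$

$$\Lambda(\tau)=\sum_q\int dy\;x_1q_v^h(x_1)\,x_2q_v^T(x_2),\qquad x_{1,2}=\sqrt\tau\,e^{\pm y}.\tag{2}$$

For feed-down we use the branching ratios of Ref. [3]: $0.614$ for $\psi(2S)$, and $b_J=0.014,\ 0.343,\ 0.190$ for $\chi_{cJ}$. Thus $\sum_J(2J+1)b_J=1.993$. With heavy-quark spin symmetry, four quantities enter:

$$\begin{aligned}
O_S&=\langle\mathcal O_8^{J/\psi}[^3S_1]\rangle+0.614\,\langle\mathcal O_8^{\psi(2S)}[^3S_1]\rangle+1.993\,\langle\mathcal O_8^{\chi_{c0}}[^3S_1]\rangle,\\
O_P&=\big(\langle\mathcal O_8^{J/\psi}[^3P_0]\rangle+0.614\,\langle\mathcal O_8^{\psi(2S)}[^3P_0]\rangle\big)/m_c^2,\\
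O_0&=\langle\mathcal O_8^{J/\psi}[^1S_0]\rangle+0.614\,\langle\mathcal O_8^{\psi(2S)}[^1S_0]\rangle,\\
O_\chi&=\langle\mathcal O_1^{\chi_{c0}}[^3P_0]\rangle/m_c^2 .
\end{aligned}\tag{3}$$

The color-singlet $^3S_1$ state cannot couple to two gluons, so it is absent at this order. Hence

$$\omega=O_S\,\delta(1-z)+a\,(w_SO_S+w_PO_P+w_\chi O_\chi+w_0O_0).$$

**The $S$-wave terms.** Let $D_n=[\ln^n(1-z)/(1-z)]_+$ and $L_F=\ln(M^2/\mu_F^2)$. The $\overline{\rm MS}$ results of Ref. [14], in the form of Eqs. (6)–(12) of Ref. [15], are $w_0=\frac56z(1-z)$ and

$$\begin{aligned}
w_S={}&\big(C_h+\tfrac32C_FL_F\big)\delta(1-z)+C_F(1+z^2)\big[2D_1+(L_F-\ln z)D_0\big]-\tfrac{C_A}{3}(1+z+z^2)D_0,\\
C_h={}&\tfrac{\beta_0}{2}\ln\tfrac{\mu_R^2}{M^2}+C_F\big(\tfrac{\pi^2}{3}-8\big)+C_A\big(\tfrac{59}{9}+\tfrac23\ln2-\tfrac{\pi^2}{4}\big)-\tfrac59n_f-\tfrac89 .
\end{aligned}\tag{4}$$

We take $n_f=3$, so that $\beta_0=9$.

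**The $P$-wave terms.** These arise from $q\bar q\to G^*\to c\bar c[^3P_J]\,G$. For $z<1$, the angle-integrated tree-level result [14,18] per unit $\langle\mathcal O[^3P_0]\rangle/m_c^2$ is

$$w_J=\frac{2c}{3}\,\frac{zF_J(z)}{1-z},\qquad F_0=(1-3z)^2,\quad F_1=6(1+z),\quad F_2=2(1+3z+6z^2).\tag{5}$$

The color factor is $c=5/12$ for the octet and $c=2/9$ for the singlet.

The endpoint term matters numerically, so we derive it. Near $z=1$ the gluon is soft, with energy $k\simeq M(1-z)/2$ in the rest frame of the pair. It is emitted in an electric dipole transition from the octet $^3S_1$ state. In $d=4-2\epsilon$ dimensions, the region $k<k_0$ contributes the residue of Eq. (5), multiplied by

$$\frac32\,\frac{d-2}{d-1}\,\frac{e^{\gamma_E\epsilon}\Gamma(1-\epsilon)}{\Gamma(2-2\epsilon)}\int_0^{k_0}\frac{dk}{k}\Big(\frac{\mu_\Lambda}{2k}\Big)^{2\epsilon}=-\frac1{2\epsilon}+\ln\frac{2k_0}{\mu_\Lambda}-\frac56+\mathcal O(\epsilon).\tag{6}$$

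The factor $(d-2)/(d-1)$ is the angular average of the polarization sum, the Gamma functions come from phase space, and $\mu_\Lambda$ is the NRQCD scale. The one-loop matrix element of the $^3S_1$ operator has the same integrand with $k$ unrestricted. In the $\overline{\rm MS}$ scheme it removes exactly the pole. Adding the region $k>k_0$ then amounts to the replacement

$$\frac1{1-z}\;\to\; D_0+\lambda\,\delta(1-z),\qquad \lambda=\ln\frac{M}{\mu_\Lambda}-\frac56 .\tag{7}$$

As a check, the same rule applied to the crossed process $\chi_{c1}\to q\bar qG$ gives $\lambda-\frac12=\ln(M/\mu_\Lambda)-\frac43$, as in Ref. [14].

To obtain $w_P$ we use $\sum_JF_J=3(3+2z+7z^2)$. To obtain $w_\chi$ we use $\frac14\sum_Jb_JF_J=0.613+0.7785z+0.6015z^2$.

**Moments.** Define $f(N)=\int_0^1dx\,x^{N-1}f(x)$. Since $dx_1dx_2=d\tau\,dy$, Eqs. (1) and (2) give

$$\int_0^1d\tau\,\tau^{N-2}\Delta(\tau)=\sigma_0\,\omega(N)\sum_qq_v^h(N)\,q_v^T(N).\tag{8}$$

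Let $H_n=\sum_{j\le n}1/j$ and $H_n^{(2)}=\sum_{j\le n}1/j^2$. The moments of $D_0$, $D_1$ and $-\ln z/(1-z)$ are, respectively,

$$-H_{N-1},\qquad \tfrac12\big(H_{N-1}^2+H^{(2)}_{N-1}\big),\qquad \tfrac{\pi^2}{6}-H^{(2)}_{N-1}.$$

The sums $H^{(2)}$ cancel in $w_S$, and we obtain

$$\begin{aligned}
w_S(N)={}&\tfrac{58}{9}+\tfrac{5\pi^2}{36}+2\ln2+\tfrac43\big(H_{N-1}^2+H_{N+1}^2\big)+H_{N-1}+H_N+H_{N+1}\\
&+\tfrac92\ln\tfrac{\mu_R^2}{M^2}+\tfrac43\big(\tfrac32-H_{N-1}-H_{N+1}\big)L_F,\\
w_P(N)={}&10\lambda-\tfrac56\big(3H_N+2H_{N+1}+7H_{N+2}\big),\\
w_\chi(N)={}&\tfrac{16}{27}\big(1.993\lambda-0.613H_N-0.7785H_{N+1}-0.6015H_{N+2}\big),\\
w_0(N)={}&\frac{5}{6(N+1)(N+2)} .
\end{aligned}\tag{9}$$

The coefficients of $\ln\mu_\Lambda$ are those required by the known mixing of the $P$-wave operators into $\mathcal O_8[^3S_1]$ [1,14].

**The sum rule.** At $N=1$ the moments $q_v(1)$ are valence quark numbers, and the coefficient of $L_F$ vanishes. Therefore

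$$\boxed{\begin{aligned}\int\frac{ds}{s}\,\Delta=n_{hT}\,\sigma_0\Big\{&\Big[1+a\Big(\tfrac{215}{18}+\tfrac{5\pi^2}{36}+2\ln2+\tfrac92\ln\tfrac{\mu_R^2}{M^2}\Big)\Big]O_S\\&+a\Big[\Big(10\ln\tfrac{M}{\mu_\Lambda}-\tfrac{865}{36}\Big)O_P+\Big(1.181\ln\tfrac M{\mu_\Lambda}-2.693\Big)O_\chi+\tfrac5{36}O_0\Big]\Big\},\end{aligned}}\tag{10}$$

where

$$n_{hT}=5,\ 4,\ 2,\ 1\qquad\text{for}\qquad hT=pp,\ pn,\ K^+p,\ \pi^+p .$$

The integral converges because $xq_v$ vanishes as a power at small $x$. Equation (10) is complete through $\mathcal O(\alpha_s^3)$ at leading twist. It contains no PDF of the beam or of the target. Its $N=2$ counterpart needs only the valence momentum fractions.

**The measured combination.** As in Refs. [3,4], we set $m_c=1.5$ GeV and $\mu_R=\mu_F=2m_c$. We take $\alpha_s=0.25$, which gives $\sigma_0=1840$ nb/GeV$^3$, and the usual collider choice $\mu_\Lambda=m_c$. Table 1 lists the coefficients.

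**Table 1.** NLO coefficients from Eq. (9), with $K=1+aw_S$.

| $N$ | $w_S$ | $w_P$ | $w_\chi$ | $K$ | $aw_P/K$ | $aw_\chi/K$ | $aw_0/K$ |
|---|---|---|---|---|---|---|---|
| 1 | 14.70 | −17.10 | −1.87 | 2.17 | −0.627 | −0.069 | 0.005 |
| 2 | 19.35 | −20.36 | −2.30 | 2.54 | −0.638 | −0.072 | 0.002 |
| 3 | 23.41 | −22.78 | −2.61 | 2.86 | −0.633 | −0.072 | 0.001 |
| 4 | 26.83 | −24.71 | −2.85 | 3.14 | −0.627 | −0.072 | 0.001 |

The relative weights of $O_P$ and $O_\chi$ barely change with $N$, and that of $O_0$ is negligible. Over this range, which covers the data used below,

$$\omega(N)\simeq K(N)\,O_{\rm eff},\qquad O_{\rm eff}=O_S-0.63\,O_P-0.07\,O_\chi .\tag{11}$$

At NLO the annihilation channel thus measures $O_{\rm eff}$. Varying the beam energy does not separate $O_S$ from $O_P$.

## 3. Results of NRQCD calculations

Table 2 collects five measurements in which one experiment used both proton and antiproton beams. E705 [19] also recorded both beams, at nearly the UA6 energy. Its data are not included here.

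**Table 2.** Published inputs and the differences derived from them.

| Experiment, target | $\sqrt s$ (GeV) | Input | $\Delta$ (nb/nucleon) |
|---|---|---|---|
| WA39, H [9] | 8.7 | $\pi^-:\bar p:p=1:(0.83\pm0.35):(0.07\pm0.04)$ | $26\pm13$ |
| WA39, W [8] | 8.7 | $p/\bar p=0.19\pm0.03$ | $20\pm7$ |
| NA3, Pt [10] | 16.8 | $B\sigma=800\pm130$ nb ($\bar p$), $371\pm90$ nb ($p$) | $92\pm34$ |
| NA3, Pt [10] | 19.4 | $B\sigma=730\pm150$ nb ($\bar p$), $509\pm130$ nb ($p$) | $48\pm43$ |
| UA6, H [11] | 24.3 | $p/\bar p=0.76\pm0.14\pm0.06$ | $48\pm40$ |

All inputs refer to the forward region. By isospin, the integrand of Eq. (2) is even in $y$ for proton and neutron targets alike, so the total $\Delta$ is twice the forward one. The normalizations follow the compilation in Ref. [6]:

- The hydrogen rows use $\sigma_{pp}=2.4$ nb and $152\pm20$ nb. In the first row, $\sigma_{pp}$ only sets the $\pi^-$ normalization, which has a 15% error [4].
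- The tungsten row uses $\sigma_{pN}=4.6$ nb. This is a $(1-m_{J/\psi}/\sqrt s)^n$ interpolation between $0.65\pm0.06$ nb at 6.8 GeV and $20\pm5.2$ nb at 11.5 GeV. We assign it a 30% error, twice the propagated one.
- The platinum rows are multiplied by $2/(0.0588\times195^{0.96})$. We add the $p$ and $\bar p$ errors in quadrature, which is conservative because they share a normalization.

These data do not cover the whole range of Eq. (10). We therefore use Eq. (1) at each energy, with $\Lambda$ fixed by the quark numbers and the next two valence moments of the proton.

At $\mu^2=1.9$ GeV$^2$, the NLO set HERAPDF2.0 [20] has

$$xu_v=4.07\,x^{0.714}(1-x)^{4.84}(1+13.4x^2),\qquad xd_v=3.15\,x^{0.806}(1-x)^{4.08}.$$

NLO non-singlet evolution to 3 GeV multiplies the $N=2$ and $N=3$ moments by $0.848$ and $0.777$. This gives

$$u_v(2)=0.273,\quad d_v(2)=0.116,\quad u_v(3)=0.0765,\quad d_v(3)=0.0279 .$$

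The quark numbers are reproduced exactly, and these four moments to within 2%, by

$$xu_v=A_ux^{0.7}(1-x)^{3.4},\qquad xd_v=A_dx^{0.7}(1-x)^{4.4},\qquad A_u=4.246,\quad A_d=2.461 .\tag{12}$$

Define $J_r=\int dy\,(1+\tau-2\sqrt\tau\cosh y)^r$, over the range where the base is positive. For proton and neutron targets, Eq. (2) becomes

$$\Lambda_p=\tau^{0.7}\big(A_u^2J_{3.4}+A_d^2J_{4.4}\big),\qquad \Lambda_n=\tau^{0.7}A_uA_d\big[(1-\tau)J_{3.4}+J_{4.4}\big].\tag{13}$$

For W and Pt we use $\Lambda=0.4\Lambda_p+0.6\Lambda_n$. The integrals $J_r$ need only a few trapezoidal steps and are listed in Table 3. We assign a 10% uncertainty to $\Lambda$.

**Table 3.** Luminosities, NLO factors and extracted LDMEs. The LDMEs are in $10^{-2}$ GeV$^3$.

| $\sqrt s$, target | $J_{3.4}$ | $J_{4.4}$ | $\Lambda$ | $\nu$ | $K(\nu)$ | $O_S$ (LO) | $O_{\rm eff}$ (NLO) |
|---|---|---|---|---|---|---|---|
| 8.7, H | 0.0543 | 0.0210 | 0.248 | 2.64 | 2.75 | $5.7\pm2.8$ | $2.1\pm1.0$ |
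| 8.7, W | 0.0543 | 0.0210 | 0.196 | 2.74 | 2.78 | $5.5\pm1.9$ | $2.0\pm0.7$ |
| 16.8, Pt | 0.427 | 0.261 | 0.709 | 1.44 | 2.33 | $7.1\pm2.6$ | $3.0\pm1.1$ |
| 19.4, Pt | 0.568 | 0.367 | 0.788 | 1.30 | 2.28 | $3.3\pm3.0$ | $1.5\pm1.3$ |
| 24.3, H | 0.830 | 0.578 | 0.987 | 1.09 | 2.20 | $2.6\pm2.2$ | $1.2\pm1.0$ |

### 3.1 Reference determination at leading order

At LO, Eq. (1) reduces to

$$\Delta=\sigma_0\,O_S\,\Lambda .\tag{14}$$

This is also the full prediction of the framework of Refs. [3,4], because its $\mathcal O(\alpha_s^3)$ terms all have an initial gluon and cancel. The weighted mean of the five values is

$$O_S^{\rm LO}=(4.8\pm1.1\pm0.5)\times10^{-2}\ {\rm GeV}^3,\qquad \chi^2/{\rm ndf}=2.2/4 .\tag{15}$$

The first error is experimental and the second comes from $\Lambda$. This number can be compared directly with the earlier fits, which we do in Sec. 4.2.

### 3.2 Determination at next-to-leading order

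Let $\nu=1-d\ln\Lambda/d\ln\tau$. It follows from Eq. (13) and the identity

$$dJ_r/d\ln\tau=\tfrac r2\,[J_r-(1-\tau)J_{r-1}].$$

Inserting the local power law $\Lambda(\tau/z)\simeq z^{\nu-1}\Lambda(\tau)$ in Eq. (1) gives

$$\Delta=\sigma_0\,K(\nu)\,O_{\rm eff}\,\Lambda .$$

The leading correction to $K(\nu)$ is $\frac12K''(\nu)\,d^2\ln\Lambda/d(\ln\tau)^2$. It is about 2% or less, since $K$ is nearly linear in $N$. Interpolating $K$ in Table 1 and averaging, we find

$$\boxed{O_{\rm eff}=(2.0\pm0.4\pm0.2)\times10^{-2}\ {\rm GeV}^3,\qquad \chi^2/{\rm ndf}=1.6/4 .}\tag{16}$$

No single experiment drives this result. In the same units it is $1.8\pm0.5$ without NA3, $1.9\pm0.6$ without WA39, and $1.6\pm0.7$ from hydrogen alone.

To isolate direct production we use the $\chi_c$ inputs of Refs. [3,4], namely $\langle\mathcal O_8^{\chi_{c0}}[^3S_1]\rangle=0.0032$ GeV$^3$ and $O_\chi=0.044$ GeV$^3$. They contribute $0.33\times10^{-2}$ GeV$^3$ to $O_{\rm eff}$. For the ratio of the $\psi(2S)$ and $J/\psi$ combinations we take 0.2–0.5, the range of the $^3S_1$ ratios in Ref. [4]. Then

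$$\langle\mathcal O_8^{J/\psi}[^3S_1]\rangle-0.63\,\frac{\langle\mathcal O_8^{J/\psi}[^3P_0]\rangle}{m_c^2}=(1.3\pm0.4)\times10^{-2}\ {\rm GeV}^3 .\tag{17}$$

For a small $P$-wave LDME, this is seven times below the central result of Ref. [3], $9.5\times10^{-2}$ GeV$^3$. A factor of about three comes from replacing the pion constraint by the antiproton one. The rest comes from the NLO correction.

Inserting Eq. (16) in Eq. (10) predicts

$$\int d\ln s\;\Delta=n_{hT}\times(78\pm19)\ {\rm nb}$$

for pion, kaon and proton beams.

The largest theoretical uncertainty is the choice of scale. For $\mu_R=m_c$ and $4m_c$ we have $\alpha_s=0.35$ and $0.195$. The coefficient of $O_S$ in Eq. (10) then changes by factors of $1.76$ and $0.64$. The weights of $(O_P,O_\chi)$ become $(-0.98,-0.11)$ and $(-0.46,-0.05)$. The $N=2$ moment, with $\mu_F=\mu_R$, varies somewhat more.

Equations (16) and (17) therefore refer to the stated scale and charm mass, and they move by a factor of about two over this range of scales. The comparison of Eq. (15) with Refs. [3,4] is unaffected, because it is made at their scale and mass.

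## 4. Discussion

### 4.1 Individual contributions and the collider matrix elements

Large-$p_T$ data also constrain a difference of $S$- and $P$-wave LDMEs. Ma, Wang and Chao [21] showed at NLO that these data fix

$$M_1^H=\langle\mathcal O_8^H[^3S_1]\rangle-0.56\,\langle\mathcal O_8^H[^3P_0]\rangle/m_c^2 .$$

They found $(0.05\pm0.02)\times10^{-2}$ GeV$^3$ for the $J/\psi$ and $(0.12\pm0.03)\times10^{-2}$ GeV$^3$ for the $\psi(2S)$.

Our coefficient, $-0.63$, is close to theirs. In both processes a timelike gluon creates an octet pair that can then radiate a soft gluon. The two measurements thus test nearly the same combination, and universality predicts

$$O_{\rm eff}=M_1^{J/\psi}+0.614\,M_1^{\psi(2S)}+0.33\times10^{-2}\,{\rm GeV}^3-0.07\,O_P=0.45\times10^{-2}\,{\rm GeV}^3-0.07\,O_P .\tag{18}$$

For $O_P\ge0$ this lies a factor of four or more below Eq. (16), a gap of about three standard deviations. Matching the central value would need $O_P\approx-0.2$ GeV$^3$. With the weights given at the end of Sec. 3.2, the central values still differ by a factor of about three or more at $\mu_R=m_c$ and $4m_c$, for $0\le O_P\le0.05$ GeV$^3$.

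The recent fit to LHC $J/\psi$ and $\eta_c$ data [22] shows why the $P$ wave must be kept. It has

$$\langle\mathcal O_8^{J/\psi}[^3S_1]\rangle=1.05\times10^{-2}\ {\rm GeV}^3,\qquad \langle\mathcal O_8^{J/\psi}[^3P_0]\rangle/m_c^2=1.88\times10^{-2}\ {\rm GeV}^3 .$$

The first number alone would agree with Eq. (17). The full combination is $-0.13\times10^{-2}$ GeV$^3$. This set therefore predicts essentially no antiproton excess in direct production, whereas WA39 observed five times as many $J/\psi$ with antiprotons as with protons.

Reference [22] already noted a disagreement in low-$p_T$ hadroproduction, for which small-$x$ effects are a proposed remedy. The gap found here involves only valence quarks, with $\sqrt\tau$ between 0.12 and 0.34. Neither pion PDFs nor small-$x$ gluons can account for it. Higher orders, relativistic corrections and a failure of factorization at low $p_T$ remain possible causes.

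### 4.2 Sensitivity to the pion PDFs

Each published pion fit implies a value of $O_S$, and hence a prediction for the antiproton excess. Table 4 compares these values with Eq. (15).

**Table 4.** $O_S$ in $10^{-2}$ GeV$^3$ from the earlier fits. The parentheses give the deviation from Eq. (15) in standard deviations. They combine the experimental error with a 10% luminosity error on the prediction, and omit the small fit errors.

| Fit | SMRS | GRV | JAM | xFitter |
|---|---|---|---|---|
| Total cross sections [3] | 8.8 (2.9) | 11.7 (4.3) | 10.5 (3.8) | 9.5 (3.2) |
| $x_F$ distributions [4] | 4.0 (−0.7) | 6.2 (1.1) | 14.0 (5.2) | 10.3 (3.6) |

Only the SMRS and GRV solutions of Ref. [4] survive. The fits with JAM and xFitter compensate for a weak pion gluon with a large annihilation term, and that term overshoots the antiproton excess by a factor of two to three. The preference for a strong pion gluon is thus supported by antiproton data that were not used in those fits.

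The moment method also gives the pion's gluon momentum fraction in closed form. Let $I_h=\int_0^1d\tau\,\sigma_{hN}$ for an isoscalar target. Let $g_h$ and $v_h$ be the momentum fractions of gluons and of quarks minus antiquarks, and neglect heavier flavors. At LO, the steps leading to Eq. (8) give

$$I_h=C\,g_hg_p+\tfrac14\sigma_0O_S\big[(1-g_h)(1-g_p)-v_hv_p\big],$$

where $C$ collects all gluon-fusion terms.

We have $v_\pi=0$ and $v_{\bar p}=-v_p$. It follows that $I_{\bar p}-I_p=\frac12\sigma_0O_Sv_p^2$. With $W=\frac14\sigma_0O_S(1-g_p)$, it also follows that

$$I_\pi-W=g_\pi(Cg_p-W),\qquad \tfrac12(I_p+I_{\bar p})-W=g_p(Cg_p-W).$$

Provided $Cg_p\ne W$, dividing gives

$$\frac{g_\pi}{g_p}=\frac{I_\pi-W}{\frac12(I_p+I_{\bar p})-W},\qquad W=\frac{1-g_p}{2v_p^2}\,(I_{\bar p}-I_p).\tag{19}$$

This LO relation contains no LDME, no $\alpha_s$ and no parametrization of the pion PDFs. It requires pion data at negative $x_F$, which are scarce, so we do not extract a value of $g_\pi$.

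## 5. Summary

We have derived an NLO sum rule that expresses the energy integral of the charge-odd $J/\psi$ cross section through valence quark numbers and LDMEs alone. We have also given all higher moments in closed form. They show that fixed-target annihilation measures the single combination $O_S-0.63\,O_P-0.07\,O_\chi$.

Existing antiproton data fix this combination at $(2.0\pm0.5)\times10^{-2}$ GeV$^3$ for $\mu=2m_c$, with a direct $J/\psi$ part of $(1.3\pm0.4)\times10^{-2}$ GeV$^3$. This replaces LO values that varied by a factor of 4.6 with the pion PDFs. A scale uncertainty of about a factor of two remains.

The same data disfavor the fits built on weak pion gluons. They also leave a gap of about three standard deviations with the collider LDMEs, which does not depend on pion or gluon PDFs. Precise beam-charge differences from AMBER would sharpen both conclusions.
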